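\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Mod}{\mathop{\mathsf{Mod}}}
\newcommand{\add}{\mathop{\mathsf{add}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

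\begin{document}

\title[A short proof of the Gorenstein UCT]{A short proof of the universal coefficient theorem for Gorenstein closed subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the universal coefficient theorem of Dell'Ambrogio, Stevenson and \v S\v tov\'i\v cek, in its full generality. The hard step is to bound, without a noetherian hypothesis, the homological dimension of the modules that come from objects of a triangulated category. We do this by one induction on the number of generators of a submodule of a free module. No model structures, stable categories or purity are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cT$ be a triangulated category and let $\cC$ be a small full subcategory with $\Sigma\cC=\cC$. Each object $X$ of $\cT$ determines a $\cC$-module $hX:=\cT(-,X)|_\cC$, and one would like to compute the morphisms of $\cT$ from these modules. A morphism $f\colon X\to Y$ with $hf=0$ still leaves a trace: a triangle on $f$ yields an extension $0\to hY\to hZ\to h\Sigma X\to 0$, whose class we denote by $\xi(f)$. One says that the \emph{universal coefficient theorem} (UCT) holds for $(X,Y)$ if $h\colon\cT(X,Y)\to\Hom(hX,hY)$ is onto and $\xi$ maps its kernel bijectively to $\Ext^1(h\Sigma X,hY)$. There is then a natural exact sequence
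\[
0\longrightarrow\Ext^1(h\Sigma X,hY)\longrightarrow\cT(X,Y)\longrightarrow\Hom(hX,hY)\longrightarrow0 .
\]

Dell'Ambrogio, Stevenson and \v S\v tov\'i\v cek \cite{DSS} found a common source for many such sequences, among them those of Rosenberg--Schochet \cite{RS} and Meyer--Nest \cite{MN-filt} in KK-theory and the one behind Brown--Adams representability. Their key notion is that of a \emph{Gorenstein closed} subcategory. Roughly, $\cC$ is Gorenstein closed if the triangles in its additive closure account for all finitely presented Gorenstein projective modules (Definition~\ref{def:closed}). Their main theorem is as follows, where $\aleph$ is an infinite regular cardinal or~$\infty$.

\begin{thm}[{\cite[Theorems 1.9 and 9.16]{DSS}}]\label{thm:main}
Let $\cT$ be an idempotent complete triangulated category with $\aleph$-small coproducts, and let $\cC=\Sigma\cC$ be a small full subcategory of compact objects. Suppose that $\Mod\cC$ is locally coherent, that $\cC$ is Gorenstein of dimension at most one, and that $\cC$ is Gorenstein closed in~$\cT$. Then:
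\begin{enumerate}
\item The UCT holds for $(X,Y)$ whenever $X\in\Loc_\aleph(\cC)$ and $Y\in\cT$.
\item Let $M$ be an $\aleph$-presented module. Either $\pdim M\le1$ and $M\cong hX$ for some $X\in\Loc_\aleph(\cC)$, or $\pdim M=\infty$ and $M\not\cong hX$ for all $X\in\cT$.
\end{enumerate}
\end{thm}

Once we know that $\pdim hX\le 1$ for all $X$, the rest is a familiar argument. The difficulty is therefore concentrated in one question.

\begin{question}
Why should a condition on finitely presented modules bound the dimension of the arbitrarily large modules~$hX$?
\end{question}

In the locally noetherian case Baer's criterion answers it, but that case is too narrow for Brown--Adams representability. The general answer in \cite[Theorem~2.11]{DSS} is that the stable category of Gorenstein projectives is compactly generated by the finitely presented ones. Its proof uses Auslander--Buchweitz approximations, two model structures, and the contractibility of pure acyclic complexes of injectives \cite[Corollary~5.5]{Sto}.

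That route can be shortened by quoting other theorems about direct limits. One is Jensen's theorem on the projective dimension of flat modules \cite{Jen}. Another, the closest to our argument, is Gillespie's \cite[Proposition~3.1]{Gil}, adapted from \cite[Proposition~5.3]{Sto}: the left class of a cotorsion pair is closed under direct limits if it has the two-out-of-three property. This moves the work elsewhere. The proof in \cite{Gil} twice reduces directed systems to continuous well-ordered ones, and then analyses the kernel of $\bigoplus M_i\to\varinjlim M_i$.

\begin{center}***\end{center}

Our observation is that coherence makes general direct limits unnecessary. Every module is a quotient of a free module by a submodule, and submodules of free modules can be treated by induction on the number of generators, starting from the finitely presented ones. Inductions of this kind are classical; see Osofsky \cite{Oso}. They normally lose one cohomological degree at each infinite cardinal. Here nothing is lost, because we test against a class of modules that is closed under syzygies, and the lost degree can be recovered by passing to a syzygy. This is Proposition~\ref{prop:key}. It uses only Auslander's lemma, whose short proof is included. Combining that lemma with a two-out-of-three property is an idea we take from \cite{Sto,Gil}.

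In \S\ref{sec:closed} we apply the proposition to the modules that are exact on triangles, a class considered in \cite{MN-filt} and \cite[\S7]{DSS}. This bounds $\pdim hX$ under the weakest form of Gorenstein closedness. The equivalence of the various forms then follows from one cycle of implications, without the comparison of complete resolutions and the strong octahedral axiom used in \cite[\S8]{DSS}. One of those forms needs a small correction (Remark~\ref{rem:compare}). In \S\ref{sec:uct} we finish with the usual lifting of a projective resolution, as in \cite{Bel,Chr,MN-hom} and \cite[\S9]{DSS}; no originality is claimed for that step. We do not revisit the criteria for being Gorenstein or the KK-theoretic examples of \cite{DSS}.

\subsection*{Conventions}
Numbered references to \cite{DSS} are to the arXiv version of October 2015. Categories are linear over a fixed commutative ring, triangles are distinguished, and modules are right $\cC$-modules. A \emph{free} module is a direct sum of representables, and an \emph{element} of $M$ is an element of some $M(c)$. The category $\Mod\cC$ is \emph{locally coherent} if finitely generated submodules of free modules are finitely presented. In that case kernels of maps between finitely generated projectives are finitely presented.

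We write $\add\cC$ for the closure of $\cC$ in $\cT$ under finite sums and retracts. By Yoneda's lemma, for $x\in\add\cC$ the module $hx$ is finitely generated projective, and
\begin{equation}\label{eq:yoneda}
h\colon\cT(x,Y)\longrightarrow\Hom(hx,hY)\quad\text{is bijective for all }Y\in\cT.
\end{equation}

A sum or coproduct is \emph{$\aleph$-small} if it has fewer than $\aleph$ terms; for $\aleph=\infty$ this is no restriction. A module is \emph{$\aleph$-generated} if it is a quotient of an $\aleph$-small free module, and \emph{$\aleph$-presented} if it is the cokernel of a map between two such free modules. An object $c$ is \emph{compact} if $\cT(c,-)$ preserves the coproducts that exist. Finally, $\Loc_\aleph(\cC)$ is the smallest thick subcategory that contains $\cC$ and is closed under $\aleph$-small coproducts.

\section{Preliminaries on Gorenstein projective modules}

\begin{defi}
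A small category $\cC$ is \emph{Gorenstein of dimension at most $n$} if a module has finite projective dimension exactly when it has finite injective dimension, and both dimensions are then at most~$n$. A module is \emph{Gorenstein projective} if it is the image of a differential in an acyclic complex of projectives which stays acyclic under $\Hom(-,P)$ for every projective~$P$.
\end{defi}

The $n$-Gorenstein categories of \cite{DSS} are those for which $n$ is the least such bound. We need two standard facts (see \cite{EEG}). We include their proofs; the horseshoe argument goes back to \cite{GG}.

\begin{lemma}\label{lem:syz}
Let $\cC$ be Gorenstein of dimension at most~$n$.
\begin{enumerate}
\item If $\pdim M<\infty$, then $\Hom(P_\bullet,M)$ is acyclic for every acyclic complex of projectives $P_\bullet$. In particular, $\Ext^1(G,M)=0$ for every Gorenstein projective~$G$.
\item For $m\ge n$, every $m$-th syzygy of a module is Gorenstein projective.
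\end{enumerate}
\end{lemma}

\begin{proof}
(1) Truncations of $P_\bullet$ are projective resolutions. So each cohomology group of $\Hom(P_\bullet,M)$ has the form $\Ext^{n+1}(N,M)$, and it vanishes because $\idim M\le n$. If $G$ is the image of a differential, then $\Ext^1(G,M)$ is one of these groups.

(2) Let $K=\Omega^mZ^0$, with respect to some projective resolution of $Z^0$. Choose exact sequences $0\to Z^k\to I^k\to Z^{k+1}\to0$ for $k\ge0$ with $I^k$ injective, and choose projective resolutions of $Z^1,Z^2,\dots$. The horseshoe lemma gives exact sequences
\[
0\to\Omega^mZ^k\to Q^k\to\Omega^mZ^{k+1}\to0,
\]
where $Q^k$ is an $m$-th syzygy of $I^k$ and hence projective. Splice them with a projective resolution of $K$. The result is an acyclic complex of projectives in which $K$ is the image of a differential, and (1) applies to it.
\end{proof}

\section{Detecting injective dimension on finitely presented modules}

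The following proposition is the heart of the proof.

\begin{prop}\label{prop:key}
Suppose that $\Mod\cC$ is locally coherent and that every projective module has injective dimension at most~$n$. Let $\cW$ be a class of modules such that, for each $M\in\cW$:
\begin{enumerate}
\item[(i)] there is an exact sequence $0\to M'\to P\to M\to0$ with $P$ projective and $M'\in\cW$;
\item[(ii)] $\Ext^i(F,M)=0$ for all finitely presented $F$ and all $i>n$.
\end{enumerate}
Then $\idim M\le n$ for every $M\in\cW$.
\end{prop}

We first recall Auslander's lemma \cite{Aus}, in the form usually named after Eklof~\cite{Ekl}.

\begin{lemma}\label{lem:aus}
Let $(K_\alpha)_{\alpha\le\kappa}$ be an increasing chain of modules with $K_0=0$ and $K_\lambda=\bigcup_{\alpha<\lambda}K_\alpha$ at limit ordinals. Let $i\ge1$. If $\Ext^i(K_{\alpha+1}/K_\alpha,M)=0$ for all $\alpha<\kappa$, then $\Ext^i(K_\kappa,M)=0$.
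\end{lemma}

\begin{proof}
Replacing $M$ by a cosyzygy, we may assume $i=1$. Given an extension $0\to M\to E\to K_\kappa\to0$, let $E_\alpha$ be the preimage of $K_\alpha$. Extend the identity of $E_0=M$ recursively to compatible maps $E_\alpha\to M$. At a successor this is possible because $E_{\alpha+1}/E_\alpha\cong K_{\alpha+1}/K_\alpha$, and at a limit we take the union. The last map splits the extension.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Call a module $N$ \emph{good} if $\Ext^i(N,M)=0$ for all $M\in\cW$ and all $i>n$. We must show that every module is good.

\emph{If $N'\subseteq N$ are good, then so is $N/N'$.} The long exact sequence gives the required vanishing for $i>n+1$. For $i=n+1$, use the exact sequence provided by~(i):
\[
0=\Ext^{n+1}(N/N',P)\longrightarrow\Ext^{n+1}(N/N',M)\longrightarrow\Ext^{n+2}(N/N',M')=0 .
\]

\emph{Every submodule $K$ of a free module is good.} We argue by induction on the cardinality $\kappa$ of a generating set of~$K$. If $\kappa$ is finite, then $K$ is finitely presented by coherence, and (ii) applies. If $\kappa$ is infinite, list the generators as $(k_\beta)_{\beta<\kappa}$ and let $K_\alpha$ be generated by those with $\beta<\alpha$. For $\alpha<\kappa$, both $K_\alpha$ and $K_{\alpha+1}$ have fewer than $\kappa$ generators, so they are good. Hence $K_{\alpha+1}/K_\alpha$ is good, and $K=K_\kappa$ is good by Lemma~\ref{lem:aus}.

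Every module is the quotient of a free module by a submodule. By the two assertions just proved, it is good.
\end{proof}

\section{Exact modules and Gorenstein closed subcategories}\label{sec:closed}

In this section $\cT$ is any triangulated category and $\cC=\Sigma\cC$ is a small full subcategory. A triangle $x\to y\to z\to\Sigma x$ with vertices in $\add\cC$ unrolls to a doubly infinite complex $\Delta$ in $\add\cC$, and $h\Delta$ is an acyclic complex of finitely generated projectives. We call any module isomorphic to the image of a differential of such an $h\Delta$ a \emph{triangle syzygy}. We call a module $M$ \emph{exact} if $\Hom(h\Delta,M)$ is acyclic for all such~$\Delta$.

\begin{thm}[cf.\ {\cite[Proposition~8.2 and Theorem~8.6]{DSS}}]\label{thm:closed}
Suppose that $\Mod\cC$ is locally coherent and that $\cC$ is Gorenstein of dimension at most~$n$. The following are equivalent:
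\begin{enumerate}
\item[(a)] Every finitely presented Gorenstein projective module is a triangle syzygy.
\item[(b)] Every finitely presented Gorenstein projective module lies in the closure of the triangle syzygies under extensions and retracts.
\item[(c)] $\pdim hX\le n$ for all $X\in\cT$.
\item[(d)] If $f$ is a morphism of $\add\cC$ and $\coker hf$ is Gorenstein projective, then the cone of $f$ lies in $\add\cC$.
\end{enumerate}
\end{thm}

\begin{defi}\label{def:closed}
When these conditions hold, $\cC$ is \emph{Gorenstein closed} in~$\cT$.
\end{defi}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Let $\cW$ be the class of exact modules. It contains every $hX$, since $\Hom(h\Delta,hX)\cong\cT(\Delta,X)$ by \eqref{eq:yoneda}. It contains the projectives by Lemma~\ref{lem:syz}(1). The terms of $h\Delta$ are projective, so $\Hom(h\Delta,-)$ takes short exact sequences to short exact sequences of complexes. Thus $\cW$ is closed under kernels of epimorphisms, and it satisfies condition~(i) of Proposition~\ref{prop:key}.

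Let $M\in\cW$. If $G$ is a triangle syzygy, the groups $\Ext^i(G,M)$ with $i\ge1$ are cohomology groups of some $\Hom(h\Delta,M)$, so they vanish. This vanishing passes to extensions and retracts. By~(b), it holds for all finitely presented Gorenstein projective~$G$. Now a finitely presented module $F$ has a finitely presented $n$-th syzygy $G$ by coherence, and $G$ is Gorenstein projective by Lemma~\ref{lem:syz}(2). Hence $\Ext^{n+i}(F,M)\cong\Ext^i(G,M)=0$ for $i\ge1$, which is condition~(ii).

Proposition~\ref{prop:key} gives $\idim hX\le n$, and therefore $\pdim hX\le n$.

(c)$\Rightarrow$(d). This chase is adapted from the proof of \cite[Theorem~8.6]{DSS}, where the necessity of Gorenstein closedness is credited to Meyer. Take a triangle
\[
z\xrightarrow{\,e\,}x\xrightarrow{\,f\,}y\longrightarrow\Sigma z .
\]
The exact sequence $h\Sigma^{-1}y\to hz\to\ker hf\to0$ and coherence show that $hz$ is finitely generated. So there is a triangle $c\to z\xrightarrow{u}w\to\Sigma c$ with $c\in\add\cC$ and $hu=0$. It suffices to prove $u=0$, for then $z$ is a retract of~$c$.

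By \eqref{eq:yoneda}, the composite $\Sigma^{-1}y\to z\to w$ vanishes, so $u=ve$ for some $v\colon x\to w$. The map $hv$ kills $\im he=\ker hf$, and thus induces a map $\im hf\to hw$. This map extends to $hy$, because $\Ext^1(\coker hf,hw)=0$ by (c) and Lemma~\ref{lem:syz}(1). By \eqref{eq:yoneda} again, $v=v'f$ for some $v'\colon y\to w$. Hence $u=v'fe=0$.

(d)$\Rightarrow$(a). Write a finitely presented Gorenstein projective $G$ as $\coker hf$, with $f\colon x\to y$ in $\add\cC$. The cone $z$ of $f$ lies in $\add\cC$, and $G\cong\im(hy\to hz)$.
\end{proof}

\begin{remark}\label{rem:compare}
In \cite{DSS}, Gorenstein closedness is defined by the four conditions of Proposition~8.2 there. The third is~(a). The first two are reformulations of~(b); they also allow finitely generated projectives as generators, but these are retracts of the triangle syzygies given by identity maps.

The fourth is (d) with $\im hf$ in place of $\coker hf$. It implies~(d): if $\coker hf$ is Gorenstein projective, then it is an $n$-th syzygy, so $\im hf$ is an $(n+1)$-st syzygy and Lemma~\ref{lem:syz}(2) applies. As printed, however, it is strictly stronger. For $\cC=\{\Sigma^i\Z\mid i\in\Z\}$ in the derived category of $\Z$, condition (c) holds with $n=1$. Multiplication by $2$ on $\Z$ has projective image, yet its cone $\Z/2$ is not in $\add\cC$.

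In any case, each of the four conditions implies~(c), and (c) is all that we use below. So Theorem~\ref{thm:main} holds whichever of them is taken as the definition.
\end{remark}

\section{The universal coefficient theorem}\label{sec:uct}

Let $\cT$, $\cC$ and $\aleph$ be as in Theorem~\ref{thm:main}. Write $\cP\subseteq\Loc_\aleph(\cC)$ for the class of retracts of $\aleph$-small coproducts of objects of~$\cC$. By compactness, $h$ preserves $\aleph$-small coproducts. Hence for every $x\in\cP$ the module $hx$ is projective and \eqref{eq:yoneda} holds. Every $\aleph$-generated projective module is of this form: it is the image of an idempotent of an $\aleph$-small free module, and this idempotent lifts by \eqref{eq:yoneda} to an idempotent in $\cT$, which splits.

\begin{lemma}\label{lem:size}
The module $hX$ is $\aleph$-presented for every $X\in\Loc_\aleph(\cC)$.
\end{lemma}

\begin{proof}
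Just as for finite presentations, the $\aleph$-presented modules over any small category are closed under cokernels, extensions and $\aleph$-small sums. Likewise, an epimorphism from an $\aleph$-generated module onto an $\aleph$-presented one has $\aleph$-generated kernel. We use coherence to obtain closure under kernels.

The kernel of a map between $\aleph$-small free modules is the sum of the kernels of its restrictions to finite subsums. There are fewer than $\aleph$ of these, and each is finitely generated. So $\aleph$-generated submodules of $\aleph$-small free modules are $\aleph$-presented. Taking preimages in a presentation, the same holds for $\aleph$-generated submodules of any $\aleph$-presented module. Given a map between $\aleph$-presented modules, apply this first to its image and then to its kernel.

By the long exact sequence of a triangle, the objects $X$ with $hX$ $\aleph$-presented are therefore closed under cones. They are also closed under $\Sigma^{\pm1}$, retracts and $\aleph$-small coproducts, and they include the objects of~$\cC$.
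\end{proof}

\begin{lemma}\label{lem:realize}
Let $M$ be $\aleph$-presented with $\pdim M\le1$. There is an $X_M\in\Loc_\aleph(\cC)$ such that $hX_M\cong M$ and the UCT holds for $(X_M,Y)$ for all $Y\in\cT$.
\end{lemma}

\begin{proof}
The image of a map presenting $M$ is $\aleph$-generated and projective. So $M$ has a resolution $0\to hp_1\xrightarrow{hu}hp_0\to M\to0$ with $u$ a morphism of~$\cP$. Form a triangle
\[
p_1\xrightarrow{\,u\,}p_0\xrightarrow{\,v\,}X\xrightarrow{\,w\,}\Sigma p_1
\]
and set $X_M:=X$. Since $\Sigma\cC=\cC$, the map $h\Sigma u$ is also injective. Thus $hw=0$ and $hX\cong M$. Applying $\cT(-,Y)$ gives an exact sequence
\[
0\longrightarrow\coker\cT(\Sigma u,Y)\xrightarrow{\,w^*\,}\cT(X,Y)\xrightarrow{\,v^*\,}\ker\cT(u,Y)\longrightarrow0 .
\]
By \eqref{eq:yoneda}, the right-hand term is $\Hom(hX,hY)$, and $v^*$ becomes~$h$.

Rotating the triangle shows that $\xi(w)$ is the class of the projective resolution $0\to h\Sigma p_1\to h\Sigma p_0\to h\Sigma X\to0$. By \eqref{eq:yoneda}, the assignment $g\mapsto(hg)_*\xi(w)$, for $g\colon\Sigma p_1\to Y$, therefore identifies the left-hand term with $\Ext^1(h\Sigma X,hY)$. Completing $(1_X,g)$ to a morphism from a triangle on $w$ to a triangle on $gw$ shows that $(hg)_*\xi(w)=\xi(gw)$. So $\xi$ is bijective on the kernel of~$h$.
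\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:closed}, $\pdim hX\le1$ for every $X\in\cT$. A module of finite projective dimension has projective dimension at most one, so (2) follows from Lemma~\ref{lem:realize}.

For (1), let $X\in\Loc_\aleph(\cC)$. By Lemma~\ref{lem:size}, we may apply Lemma~\ref{lem:realize} to $M=hX$. The UCT for $(X_M,X)$ lifts the isomorphism $hX_M\cong hX$ to a morphism $X_M\to X$. Its cone $Z$ lies in $\Loc_\aleph(\cC)$ and satisfies $hZ=0$. The objects $A$ with $\cT(\Sigma^iA,Z)=0$ for all $i$ form a thick subcategory that contains $\cC$ and is closed under $\aleph$-small coproducts. This subcategory contains $Z$, so $Z=0$. Thus $X\cong X_M$, and the UCT holds for $(X,Y)$ for all~$Y$.
\end{proof}

\begin{remark}
If $\aleph$ is uncountable or $\infty$, idempotent completeness is automatic \cite[Proposition~3.2]{BN}, so the case $\aleph=\infty$ is \cite[Theorem~1.9]{DSS}. Singular cardinals are covered as well. If $\aleph$ is singular, a coproduct of $\aleph$ objects is an $\aleph$-small coproduct of $\aleph$-small coproducts. Then $\Loc_\aleph(\cC)=\Loc_{\aleph^+}(\cC)$, and the theorem for $\aleph$ follows from the theorem for the regular cardinal~$\aleph^+$.
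\end{remark}

\end{document}
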